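# The second flip of $\overline M_{2,1}$ from binary sextics: a short proof of the Fedorchuk–Grimes theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fedorchuk and Grimes proved that the second flip in the Hassett–Keel program for $\overline M_{2,1}$ is a variation of GIT for second Hilbert points of bi-log-canonical curves. We give a short proof of their full theorem. We identify the ring of $\mathrm{SL}_5$-invariants, in sufficiently divisible degrees, with a ring of covariants of binary sextics. All chambers and walls are then read off from the multiplicities of roots.

## 1. Introduction

### The theorem

We work over $\mathbb C$. A *pointed curve* $(C,p)$ is a reduced connected projective Gorenstein curve of arithmetic genus two with a smooth point. The point is *Weierstrass* if $\omega_C\cong\mathcal O(2p)$.

Call $(C,p)$ *admissible* if:

- $\omega_C(p)$ is ample;
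- every singularity has type $A_k$, that is, $y^2=x^{k+1}$;
- there is no nodally or tacnodally attached elliptic tail, and no nodally attached elliptic bridge.

Tails and bridges are connected subcurves of genus one with one and two attaching points respectively. If $p$ lies on the subcurve, it counts as a nodal attaching point.

An admissible curve is *$A_3$-stable* or *$A_4$-stable* if its singularities are at worst $A_3$ or $A_4$. It is *$A_4^{\text{non-}W}$-stable* or *$A_5$-stable* if $p$ is not Weierstrass and its singularities are at worst $A_4$ or $A_5$. The first three notions define the stacks
$$\overline{\mathcal M}_{2,1}(\tfrac23+\epsilon)=\overline{\mathcal M}_{2,1}(\tfrac7{10}-\epsilon),\qquad \overline{\mathcal M}_{2,1}(\tfrac23),\qquad \overline{\mathcal M}_{2,1}(\tfrac23-\epsilon)$$
of [AFSW]. (The further configurations excluded there need genus at least three.) The log canonical models are
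$$\overline M_{2,1}(\alpha)=\operatorname{Proj}\bigoplus_j H^0(\overline{\mathcal M}_{2,1},jD_\alpha),\qquad D_\alpha=K+\alpha\delta+(1-\alpha)\psi .$$
All parameters are rational, and powers of $\mathbb Q$-line bundles are taken sufficiently divisible.

Let $V=H^0(\mathbb P^4,\mathcal O(1))$. A pointed curve embedded in $\mathbb P^4$ by $|\omega_C^2(2p)|$ has an *H-point*
$$((I_C)_2,p)\in \operatorname{Gr}(4,\operatorname{Sym}^2V)\times\mathbb P^4 .$$
Let $\overline{\mathbb H}$ be the closure of the set of H-points of smooth curves. Write $\overline{\mathbb H}(\beta)$ for its $\mathrm{SL}_5$-semistable locus with respect to $\mathcal L_\beta=\mathcal O(1)\boxtimes\mathcal O(\beta)$, and $Y_\beta$ for the GIT quotient.

**Theorem 1** (Fedorchuk–Grimes [FG, Main Theorem and Theorem 3.4]). *In each range below, $\overline{\mathbb H}(\beta)$ is exactly the set of H-points of the indicated curves, and the quotients are as shown.*

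| $\beta$ | curves | $[\overline{\mathbb H}(\beta)/\mathrm{PGL}_5]$ | $Y_\beta$ |
|---|---|---|---|
| $(\frac17,\frac4{13})$ | $A_3$-stable | $\overline{\mathcal M}_{2,1}(\frac23+\epsilon)$ | $\overline M_{2,1}(\frac23+\epsilon)\cong\overline M_{2,1}(\frac7{10}-\epsilon)$ |
| $\frac4{13}$ | $A_4$-stable | $\overline{\mathcal M}_{2,1}(\frac23)$ | $\overline M_{2,1}(\frac23)$ |
| $(\frac4{13},\frac12)$ | $A_4^{\text{non-}W}$-stable | $\overline{\mathcal M}_{2,1}(\frac23-\epsilon)$ | $\overline M_{2,1}(\frac23-\epsilon)$ |
| $\frac12$ | $A_5$-stable | stack of $A_5$-stable curves | $\overline M_{2,1}(\frac{19}{29})$, a point |

*The inclusions $\overline{\mathbb H}(\frac4{13}-\epsilon)\subset\overline{\mathbb H}(\frac4{13})\supset\overline{\mathbb H}(\frac4{13}+\epsilon)\subset\overline{\mathbb H}(\frac12)$ descend to morphisms*
$$\overline M_{2,1}(\tfrac23+\epsilon)\to\overline M_{2,1}(\tfrac23)\leftarrow\overline M_{2,1}(\tfrac23-\epsilon)\to\overline M_{2,1}(\tfrac{19}{29}).$$
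*The first is birational and contracts the Weierstrass divisor to a point. The second is an isomorphism.*

### Previous work

Hyeon and Lee [HL] constructed $\overline M_{2,1}(\frac7{10}-\epsilon)$ by asymptotic GIT. The second flip was constructed without GIT in [AFSW, AFS]. Polishchuk [Po] contracted the Weierstrass divisor to a point of $\mathbb P(2,3,4,5,6)$. Recent work of Tasin and Viviani [TV] treats the Hassett–Keel program through $\Theta$-stability, which is a different stability problem.

The only proof of Theorem 1 that I know is that of [FG]. Besides a list of destabilizing one-parameter subgroups, it uses:

1. the classification of degenerations of the net of quadrics of a cubic scroll;
2. a Hilbert–Mumford estimate over all one-parameter subgroups for smooth non-Weierstrass curves;
3. the GIT of plane quartics, including basins of attraction, for singular curves;
4. deformation theory, Luna's slice theorem and the local structure of VGIT, to cross the wall $\beta=\frac4{13}$.

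### What is new

The contribution is a proof that needs none of these four ingredients and treats all $\beta$ at once. For a polynomial $f(x)$, let $\operatorname{mult}f$ be the largest multiplicity of a root. We prove the following uniform criterion.

**Theorem 2.** *Let $\frac17<\beta\le\frac12$ and put*
$$\tau(\beta)=\frac{26-22\beta}{6-7\beta}.$$
*Then $\overline{\mathbb H}(\beta)$ consists of the H-points of the curves $v^2=f(x)$, with $\deg f\le 6$ and marked over $x=\infty$, for which*
$$\operatorname{mult}f\le\tau(\beta)\le\deg f .$$
*The stack of these curves is $[\overline{\mathbb H}(\beta)/\mathrm{PGL}_5]$.*

We first show that every semistable point is the H-point of a double cover (§3). A flag that survives in limits replaces the classification of nets. We next show that semistable points exist, by checking two explicit points (§4). These two facts force a power of every covariant of the correct weight to extend to an invariant on $\overline{\mathbb H}$ (§5). No other point has to be tested for semistability.

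The scroll equations, two of the weight vectors in §3 and the idea of Lemma 5 come from [FG]. No result of that paper is assumed.

## 2. Double covers and their equations

Let $\mathcal X$ be the stack of pointed curves with $\omega_C$ ample and globally generated. We recall its standard presentation (compare [Pe, DPV]). Put
$$U=\{(a,f_5,\dots,f_0)\in\mathbb A^7:(a,f_5)\ne(0,0)\},\qquad f_6=a^2,\qquad f=\sum_{i=0}^6f_ix^i .$$
A point of $U$ defines a double cover $v^2=f(x)$ of $\mathbb P^1$. Its points $p,p'$ over $\infty$ are given by $v/x^3=a$ and $v/x^3=-a$. The condition $(a,f_5)\ne(0,0)$ says that $p$ is smooth. The forms $dx/v$ and $x\,dx/v$ are a basis of $H^0(\omega_C)$, so the cover is the canonical map and $(C,p)\in\mathcal X$.

Conversely, the canonical map of a family in $\mathcal X$ is a finite flat double cover of a $\mathbb P^1$-bundle. Locally on the base, choose a coordinate $x$ with $x(p)=\infty$, and identify the trace-zero summand of the cover with $\mathcal O(-3)$. These choices determine a unique map to $U$. They form a torsor under the group
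$$\Gamma=\{x\mapsto sx+r,\ v\mapsto uv\ :\ su\neq0\}.$$
Thus $\mathcal X=[U/\Gamma]$, which is smooth and irreducible. Let $\mathcal X_\tau$ be the open substack where $\operatorname{mult}f\le\tau\le\deg f$.

**Lemma 3.** *For $4<\tau<5$, $\tau=5$, $5<\tau<6$ and $\tau=6$, the stack $\mathcal X_\tau$ is respectively the stack of $A_3$-, $A_4$-, $A_4^{\text{non-}W}$- and $A_5$-stable curves.*

*Proof.* A curve in $\mathcal X$ is irreducible or a union of two smooth rational curves, so it has no tails or bridges. A root of multiplicity $k+1$ gives an $A_k$-singularity. The point $p$ is Weierstrass exactly when $p=p'$, that is, when $\deg f=5$. It remains to show that every admissible curve lies in $\mathcal X$.

For complementary subcurves $D,D'$ of an admissible curve,
$$\deg\omega_C|_D=2p_a(D)-2+D\cdot D',\qquad p_a(D)+p_a(D')+D\cdot D'=3 .$$
If $D\cdot D'=1$, ampleness of $\omega_C(p)$ forces both sides to have genus one, and the unmarked side is an elliptic tail. So $D\cdot D'\ge2$ always, which means that $C$ is numerically 2-connected. On a numerically 2-connected Gorenstein curve of positive genus, $\omega_C$ is globally generated [CFHR, Theorem 3.3].

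Suppose $\omega_C$ has degree zero on a component $D$. Then $p\in D$, $D\cong\mathbb P^1$ and $D\cdot D'=2$. Hence $D'$ is connected, unmarked and of genus one, and it is attached at a tacnode or at two nodes. This is excluded, so $\omega_C$ is ample. ∎

Put $y=v+ax^3$ and $c(x)=f_4x^4+\dots+f_0$. The equation of $C$ becomes
$$y^2=2ax^3y+f_5x^5+c(x).$$
We use $(dx/v)^2$ to identify $\omega_C^2(2p)$ with $\mathcal O(4p+2p')$.

**Lemma 4.** *Over all of $U$, the functions*
$$(z_0,\dots,z_4)=(2axy+f_5x^3,\ y,\ x^2,\ x,\ 1)$$
*form a basis of $H^0(\omega_C^2(2p))$. They embed $C$ and send $p$ to $[1:0:0:0:0]$. The homogeneous ideal of $C$ is generated by*
$$\begin{aligned}Q_2&=z_0z_2-z_1^2+q(z_2,z_3,z_4),& Q_3&=z_0z_3-\ell z_2,\\ Q_4&=z_0z_4-\ell z_3,& Q_6&=z_2z_4-z_3^2,\end{aligned}\tag{1}$$
*where $\ell=2az_1+f_5z_2$ and $q$ is any quadric with $q(x^2,x,1)=c(x)$.*

*Proof.* Note that $x^2z_0=y^2-c(x)$. If $a\ne0$, the $z_i$ have pole orders $4,3,2,1,0$ at $p$, and at most $2$ at $p'$. The total space over $U$ is smooth along $p$ and $p'$, so these generic bounds make the $z_i$ sections over all of $U$. If $a=0$, their pole orders at $p=p'$ are $6,5,4,2,0$. In both cases they are independent, and $h^0=5$ by Riemann–Roch.

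The functions $1,x,y$ embed the affine part $z_4\neq0$ of $C$. The point $p$ maps to $[1:0:0:0:0]$ and has local parameter $z_1/z_0$. If $p'\ne p$, then $z_2$ generates the line bundle at $p'$, and $z_3/z_2$ is a local parameter there. So the map is an embedding.

The quadrics (1) vanish on $C$. The last three are the minors of $\left(\begin{smallmatrix}z_0&z_2&z_3\\ \ell&z_3&z_4\end{smallmatrix}\right)$. They generate the ideal of a cubic scroll, or of the cone over a twisted cubic if $a=0$. This surface is integral and arithmetically Cohen–Macaulay, with Hilbert polynomial $(3t^2+5t+2)/2$. Adding $Q_2$ therefore gives a saturated ideal with Hilbert polynomial $6t-1$. This is also the Hilbert polynomial of $C$, so the ideal is $I_C$. ∎

Let $\mathcal P\to\mathcal X$ be the $\mathrm{PGL}_5$-torsor of bi-log-canonical embeddings. By Lemma 4, taking H-points defines a morphism on $\mathcal P$. Since $\mathcal P$ is integral and smooth curves are dense in it, the image is a dense subset of $\overline{\mathbb H}$. Thus $\overline{\mathbb H}$ is irreducible, and we obtain
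$$h:\mathcal X\to[\overline{\mathbb H}/\mathrm{PGL}_5].$$

**Lemma 5.** *The morphism $\mathcal P\to\overline{\mathbb H}$ is an isomorphism over any open set $\Omega$ contained in its image.*

*Proof.* The tautological quadrics cut out a pointed family over $\Omega$. By Lemma 4, its fibres are the curves of $\mathcal X$ with the given H-points. The base is reduced and the Hilbert polynomial is constant, so the family is flat. The bundles $\mathcal O(1)$ and $\omega^2(2p)$ agree on each fibre, so by Grauert's theorem they differ by a pullback from $\Omega$. This defines $\Omega\to\mathcal P$. It is the inverse morphism, because each family is cut out by its quadrics. ∎

## 3. Semistable points are double covers

Let $(I,p)\in\overline{\mathbb H}$, and choose coordinates with $p=[1:0:0:0:0]$. Give $z_i$ an integer weight $w_i$, and put $|w|=\sum w_i$. The *weight* of a quadric is the largest weight of a monomial in it.

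Suppose $I$ has a basis whose weights sum to at most $\sigma$. Consider the one-parameter subgroup of $\mathrm{SL}_5$ with weights $5w_i-|w|$. Its largest weight on $(I,p)$, with respect to $\mathcal L_\beta$, is at most
$$\mu=5\sigma-5\beta w_0-(8-\beta)|w|.\tag{2}$$
So $(I,p)$ is unstable if $\mu<0$.

**Proposition 6.** *For $\frac17<\beta\le\frac12$, every $(I,p)\in\overline{\mathbb H}(\beta)$ is the H-point of a curve in $\mathcal X$.*

*Proof.* Write $V_i=\langle z_i,\dots,z_4\rangle$, and let $F_k$ be the span of the monomials $z_iz_j$ with $i+j\ge k$.

*Step 1: a flag.* There are coordinates with $p=[1:0:0:0:0]$ and a basis $Q_2,Q_3,Q_4,Q_6$ of $I$ such that

- $Q_k\in F_k$ for each $k$;
- the net $N=\langle Q_3,Q_4,Q_6\rangle$ has two independent linear syzygies.

Indeed, these are closed conditions on $(I,p)$ together with the flags $V_\bullet$ and $\langle Q_6\rangle\subset\langle Q_4,Q_6\rangle\subset N\subset I$. (The second says that $V\otimes N\to\operatorname{Sym}^3V$ has rank at most $13$.) Flag varieties are projective, so the pairs admitting such flags form a closed set. This set contains all H-points, because the quadrics (1) lie in the required $F_k$ and satisfy
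$$z_3Q_4-z_4Q_3=\ell Q_6,\qquad z_2Q_4-z_3Q_3=z_0Q_6 .$$
It therefore contains $\overline{\mathbb H}$.

*Step 2: a matrix.* Suppose that a nonzero element of $\langle Q_3,Q_4\rangle$ does not involve $z_0$. For $w=(2,1,0,0,0)$ we can then take $\sigma=2+2+1+0$. This gives $\mu=1-7\beta<0$, a contradiction. So we may assume that $Q_3-z_0z_3$ and $Q_4-z_0z_4$ do not involve $z_0$. Neither does $Q_6$.

Consider a linear syzygy $mQ_4-nQ_3=kQ_6$, and let $k_0$ be the coefficient of $z_0$ in $k$. Comparing coefficients of $z_0^2$ gives $m,n\in V_1$. Comparing coefficients of $z_0$ then gives
$$mz_4-nz_3=k_0Q_6 .$$
If $k_0=0$, then $(m,n)$ is a multiple of $(z_3,z_4)$, so such syzygies span at most a line. There are two independent syzygies, so one has $k_0=0$ and another has $k_0=1$:
$$z_3Q_4-z_4Q_3=\ell Q_6,\qquad mQ_4-nQ_3=kQ_6 .$$
Here $\ell\in V_1$ and $Q_6=mz_4-nz_3$. Cramer's rule gives $Q_3=kz_3-\ell m$ and $Q_4=kz_4-\ell n$. Take $k$ as the new $z_0$. Then $Q_3,Q_4,Q_6$ are the minors of
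$$\begin{pmatrix}z_0&m&n\\ \ell&z_3&z_4\end{pmatrix},\qquad \ell\in V_1,\quad m\in V_2,\quad n\in V_3.\tag{3}$$
The conditions on $m$ and $n$ follow from $Q_6\in F_6$.

*Step 3: nondegeneracy.* In any presentation (3) with $Q_2\in F_2$, each of the following degeneracies would make $(I,p)$ unstable.

| degeneracy | $w$ | weight bounds for $Q_2,Q_3,Q_4,Q_6$ | $\mu$ |
|---|---|---|---|
| $n\in V_4$ | $(1,1,1,1,0)$ | $2,2,1,1$ | $-2-\beta$ |
| $m\in V_3$ | $(1,1,1,0,0)$ | $2,1,1,0$ | $-4-2\beta$ |
| no $z_1^2$ in $Q_2$ | $(1,1,0,0,0)$ | $1,1,1,0$ | $-1-3\beta$ |
| no $z_0z_2$ in $Q_2$ | $(3,2,2,1,0)$ | $4,4,3,2$ | $1-7\beta$ |
| $\ell=0$ | $(0,2,2,1,0)$ | $4,1,0,2$ | $5\beta-5$ |

*Step 4: normal form.* We make three changes, each preserving the flag $V_\bullet$ and the shape (3).

Since $n\notin V_4$, we can rescale the first row and add a multiple of the second to make $n=z_3$. Since $m\notin V_3$, we can take the other two entries of the first row as the new $z_0$ and $z_2$.

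Next, subtract multiples of $Q_3,Q_4$ from $Q_2$ to remove $z_0z_3$ and $z_0z_4$. Both $z_0z_2$ and $z_1^2$ occur in $Q_2$. Rescaling $Q_2$ and $z_1$ and completing the square gives $Q_2=z_0z_2-z_1^2+q(z_2,z_3,z_4)$.

Finally, subtract multiples of the last two columns from the first to make $\ell\in\langle z_1,z_2\rangle$. This changes $z_0$ by an element of $V_2$, which only changes $q$.

We have reached (1), and $\ell\ne0$ by the last row of the table. Lemma 4 finishes the proof. ∎

## 4. Semistable points exist

We use Kempf's theorem [Ke, Theorem 3.4 and Corollary 3.5]: an unstable point determines a parabolic subgroup that contains its stabilizer, and every maximal torus of this parabolic contains a destabilizing one-parameter subgroup.

Suppose a point is fixed by a diagonal group acting on $z_0,\dots,z_4$ by distinct characters. Any flag preserved by this group consists of coordinate subspaces. So if the point is unstable, a diagonal one-parameter subgroup destabilizes it. This use of Kempf's theorem is due to Morrison and Swinarski [MS].

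**Proposition 7.** *The set $\overline{\mathbb H}(\beta)$ is nonempty for $\frac17\le\beta\le\frac12$.*

*Proof.* It suffices to treat the two endpoints. Indeed, $\overline{\mathbb H}$ is integral, so products of powers of nonzero invariant sections at the endpoints give nonzero invariant sections at every intermediate $\beta$.

Take $p=[1:0:0:0:0]$ and
$$I=\langle Q,\ z_0z_3-z_1z_2,\ z_0z_4-z_1z_3,\ z_2z_4-z_3^2\rangle,$$
with the binomial $Q$ chosen below. The eight monomials will be distinct. Hence (2) is exactly the largest weight when $\sigma$ is the sum of the weights of these four binomials. We bound the weight of each binomial from below by a convex combination of the weights of its two monomials.

For $\beta=\frac12$, take $Q=z_0z_2-z_1^2$. The pair has the form (1), so it lies in $\overline{\mathbb H}$. It is fixed by the subgroup with the distinct weights $(4,3,2,1,0)$. For every $w$,
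$$\sigma\ge\frac{w_0+2w_1+w_2}2+\frac{w_0+w_1+w_2+w_3}2+(w_0+w_4)+\frac{w_2+2w_3+w_4}2=\frac{w_0+3|w|}2 .$$
This says that $\mu\ge0$, so the pair is semistable.

For $\beta=\frac17$, take $Q=z_2^2-z_1^2$. The pairs with first quadric $tz_0z_2+z_2^2-z_1^2$, $t\ne0$, form one orbit of the subgroup with weights $(3,2,2,1,0)$. For $t=1$ the pair has the form (1), so the limit at $t=0$ lies in $\overline{\mathbb H}$. This limit is fixed by that subgroup and by $\operatorname{diag}(-1,-1,1,1,1)$, which together act by distinct characters. For every $w$,
$$\sigma\ge\frac{9w_1+5w_2}7+\frac{5(w_0+w_3)+2(w_1+w_2)}7+(w_0+w_4)+\frac{4(w_2+w_4)+6w_3}7=\frac{w_0+11|w|}7 .$$
Again $\mu\ge0$. ∎

## 5. The invariants

### Binary sextics

A *seminvariant* is a polynomial in $f_0,\dots,f_6$ that is invariant under translation of $x$. It has *degree $d$ and slope $\tau$* if it is a combination of monomials $f_{i_1}\cdots f_{i_d}$ with $i_1+\dots+i_d=\tau d$. Let $R(\tau)$ be the graded ring spanned by the seminvariants of slope $\tau$. The next lemma is classical.

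**Lemma 8.** *Let $\tau>3$ and $f\ne0$. Some homogeneous element of $R(\tau)$ of positive degree is nonzero at $f$ if and only if $\operatorname{mult}f\le\tau\le\deg f$. Moreover, $\operatorname{Proj}R(\tau)$ is constant as $\tau$ varies strictly between consecutive integers.*

*Proof.* View $f$ as a binary sextic. The group $\mathrm{SL}_2$ is transitive on $\mathbb C^2\setminus\{0\}$, the stabilizer of $(1,0)$ is the group of translations, and regular functions extend across $0$. So evaluation at $u=(1,0)$ identifies the joint invariants of $f$ and $u\in\mathbb C^2$ with the seminvariants. By invariance under the diagonal torus, bidegree $(d,e)$ corresponds to degree $d$ and slope $3+e/(2d)$. Thus $R(\tau)$ is the invariant ring of $\mathbb P^6\times\mathbb P^1$ for $\mathcal O(1,2\tau-6)$.

Give each of the six roots weight $1$, and give the extra point $\infty$ weight $2\tau-6$. By the Hilbert–Mumford criterion [MFK], semistability means that no point of $\mathbb P^1$ carries more than half of the total weight $2\tau$. At finite points this reads $\operatorname{mult}f\le\tau$. At $\infty$ it reads $(6-\deg f)+(2\tau-6)\le\tau$. The last assertion holds because a GIT quotient depends only on the semistable locus. ∎

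### Line bundles on $\mathcal X$

The following dictionary is the pointed analogue of the one for $\mathcal M_2$ used in [CFG]. Grade by the torus of $\Gamma$, writing
$$\deg x=\xi,\qquad \deg v=\deg y=\eta,\qquad \deg a=\eta-3\xi,\qquad \deg f_i=2\eta-i\xi .$$
Say that a line bundle on $\mathcal X$ has *class $\chi$* if its pullback to $U$ has a generator of degree $-\chi$.

The complement of $U$ in $\mathbb A^7$ has codimension two, so the units on $U$ are constant. Hence $\Gamma$ acts on a generator by a character, and translations fix it. The sections of a bundle of class $\chi$ are therefore the translation-invariant polynomials in $a,f_0,\dots,f_5$ of degree $\chi$. For $\chi=d(2\eta-\tau\xi)$, only even powers of $a$ can occur, so
$$H^0\bigl(\mathcal X,\ d(2\eta-\tau\xi)\bigr)=R(\tau)_d.\tag{4}$$

Put $L_\beta=h^*\mathcal L_\beta$. As a $\mathrm{PGL}_5$-linearized $\mathbb Q$-line bundle, $\mathcal L_\beta^{-1}$ has fibre
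$$\det I\otimes\langle p\rangle^{\beta}\otimes(\det V)^{-(8-\beta)/5},$$
where $\langle p\rangle\subset V^\vee$ is the line of $p$. In Lemma 4, with $q$ chosen homogeneous:

- the $z_i$ have degrees $2\eta-2\xi,\ \eta,\ 2\xi,\ \xi,\ 0$;
- the $Q_k$ have degrees $2\eta,\ 2\eta-\xi,\ 2\eta-2\xi,\ 2\xi$;
- the line $\langle p\rangle$ is spanned by $z_0^\vee$.

The common factor $(dx/v)^2$ contributes nothing, because scalars act trivially. So $L_\beta$ has class
$$(6\eta-\xi)-\beta(2\eta-2\xi)-\frac{8-\beta}5(3\eta+\xi)=\frac{6-7\beta}{10}\bigl(2\eta-\tau(\beta)\xi\bigr).\tag{5}$$

### Proof of Theorem 2

Let $\mathcal U\subset\mathcal X$ be the open substack of curves with semistable H-point. By Proposition 6 and Lemma 5,
$$\mathcal U\cong[\overline{\mathbb H}(\beta)/\mathrm{PGL}_5].$$
By Proposition 7, $\mathcal U$ is nonempty. Consider pullback followed by restriction:
$$S_j:=H^0(\overline{\mathbb H},\mathcal L_\beta^j)^{\mathrm{SL}_5}\longrightarrow H^0(\mathcal X,L_\beta^j)\longrightarrow H^0(\mathcal U,L_\beta^j)=H^0(\overline{\mathbb H}(\beta),\mathcal L_\beta^j)^{\mathrm{SL}_5}.$$

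The composite is bijective for sufficiently divisible $j$. Indeed, $S=\bigoplus S_j$ is finitely generated, and $\overline{\mathbb H}(\beta)$ is covered by the affine sets $\{s\ne0\}$ with $s\in S$ homogeneous of positive degree. On such a set the invariant sections of $\mathcal L_\beta^j$ form $S[1/s]_j$. So the last group is $H^0(\operatorname{Proj}S,\mathcal O(j))$, which equals $S_j$ for sufficiently divisible $j$.

The second arrow is injective, because $\mathcal X$ is integral and $\mathcal U$ is nonempty. Hence the first arrow is bijective. By (4) and (5), pullback identifies a Veronese subring of $S$ with one of $R(\tau(\beta))$. Lemma 8 now gives $\mathcal U=\mathcal X_{\tau(\beta)}$, which is the theorem. ∎

We have also shown that
$$Y_\beta\cong\operatorname{Proj}R(\tau(\beta)).\tag{6}$$
The function $\tau(\beta)$ is increasing, with
$$\tau(\tfrac17)=\tfrac{32}7,\qquad\tau(\tfrac4{13})=5,\qquad\tau(\tfrac12)=6 .$$
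So Theorem 2 and Lemma 3 give all assertions of Theorem 1 about semistable loci and stacks. They also give the stated inclusions, which descend to the quotients.

## 6. The log canonical models

**Proposition 9.** *For $\frac{19}{29}\le\alpha<\frac7{10}$,*
$$\overline M_{2,1}(\alpha)\cong\operatorname{Proj}R\Bigl(\frac{56\alpha-34}{19\alpha-12}\Bigr).$$

*Proof.* We use the standard relations $K=13\lambda-2\delta+\psi$ and $10\lambda=\delta_0+2\delta_1$ on $\overline{\mathcal M}_{2,1}$ (see [ACG, HM]). The first gives $D_\alpha=13\lambda-(2-\alpha)(\delta-\psi)$.

A dense subset of the divisor $\Delta_1$ is swept out by the curves $T$ obtained by varying the elliptic tail in a pencil of plane cubics. On $T$, the classes $\lambda,\delta_0,\delta_1,\psi$ have degrees $1,12,-1,0$ [HM, Chapter 3]. Hence $D_\alpha\cdot T=11\alpha-9<0$.

Suppose a section of $jD_\alpha$ on the complement of $\Delta_1$ has a pole of order $k>0$ along $\Delta_1$. It gives a section of $jD_\alpha+k\delta_1$ that is nonzero on a general $T$. This is impossible, since that bundle has negative degree on $T$. So removing $\Delta_1$ does not change the sections of $jD_\alpha$.

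Let $\mathcal M^\circ$ be the stack of irreducible pointed curves that are smooth or have a single node. It is open in both $\overline{\mathcal M}_{2,1}\setminus\Delta_1$ and $\mathcal X$. In the first, its complement consists of curves with at least two nodes. In the second, its complement is the locus where $f$ has a triple root or two multiple roots. Both complements have codimension two and both stacks are smooth, so sections can be computed on $\mathcal M^\circ$, or equally on $\mathcal X$.

On $U$, the bundle $\lambda$ is generated by $dx/v\wedge x\,dx/v$, and $\psi$ by the value of $x\,dx/v$ at $p$. Their classes are therefore $2\eta-3\xi$ and $\eta-2\xi$. On $\mathcal M^\circ$ we have $\delta=10\lambda$, so
$$D_\alpha=(10\alpha-7)\lambda+(2-\alpha)\psi=(19\alpha-12)\eta-(28\alpha-17)\xi .$$
Now apply (4). ∎

### End of the proof of Theorem 1

The slope in Proposition 9 is decreasing in $\alpha$. It takes the values $4,5,6$ at $\alpha=\frac7{10},\frac23,\frac{19}{29}$. Together with (6) and Lemma 8, this identifies each $Y_\beta$ with the stated log canonical model. Explicitly,
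$$Y_\beta\cong\overline M_{2,1}\Bigl(\frac{54-13\beta}{79-13\beta}\Bigr)\qquad\text{for }\tfrac17<\beta\le\tfrac12 .$$
Since $R(6)=\mathbb C[f_6]$, the quotient $Y_{1/2}$ is a point.

It remains to describe the morphisms $Y_-\to Y_0\leftarrow Y_+$ between the quotients at $\beta=\frac4{13}-\epsilon$, $\frac4{13}$ and $\frac4{13}+\epsilon$. Let $W=\{a=0\}$ be the Weierstrass divisor.

*Both morphisms are birational.* By Lemma 8, $\mathcal X_{9/2}\setminus W$ is the union of the sets $\{f_6P\ne0\}$, where $P$ is a seminvariant of slope $\frac92$ and positive degree. For any $\tau\in(\frac92,6)$, some product $f_6^iP^j$ with $i,j>0$ has slope $\tau$. So the quotient of $\mathcal X_{9/2}\setminus W$ is a common dense open subset of $Y_-$, $Y_0$ and $Y_+$. In particular, $Y_-\to Y_0$ is an open immersion away from the image of $W$.

*The first morphism contracts $W$ to a point.* On $\mathcal X_{9/2}$ the polynomial $f$ has at least two distinct roots, so stabilizers are finite. Thus $Y_-$ is a geometric quotient, and the image of $W$ in it is a divisor. On $W$ we have $f_6=0$, so every element of $R(5)_d$ restricts to a constant multiple of $f_5^d$. Hence $W$ maps to a single point of $Y_0$.

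*The second morphism is an isomorphism.* For $5<\tau<6$ we have $a\ne0$ on $\mathcal X_\tau$, and we can use $\Gamma$ to make $a=1$ and $f_5=0$. The condition $\operatorname{mult}f\le5$ becomes $(f_4,\dots,f_0)\ne0$. The remaining $\mathbb G_m$ acts on these coefficients with weights $2,3,4,5,6$. So $Y_+=\mathbb P(2,3,4,5,6)$.

This variety has Picard number one, so the birational morphism $Y_+\to Y_0$ contracts no curve and is finite. The target is normal, being a quotient of the smooth variety $\overline{\mathbb H}(\frac4{13})$. The morphism is therefore an isomorphism. ∎

## References

[ACG] E. Arbarello, M. Cornalba, P. Griffiths, *Geometry of Algebraic Curves II*, Springer, 2011.

[AFS] J. Alper, M. Fedorchuk, D. I. Smyth, *Second flip in the Hassett–Keel program: existence of good moduli spaces*, Compos. Math. 153 (2017); and *Second flip in the Hassett–Keel program: projectivity*, Int. Math. Res. Not. (2017).

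[AFSW] J. Alper, M. Fedorchuk, D. I. Smyth, F. van der Wyck, *Second flip in the Hassett–Keel program: a local description*, Compos. Math. 153 (2017).

[CFG] F. Cléry, C. Faber, G. van der Geer, *Covariants of binary sextics and vector-valued Siegel modular forms of genus two*, arXiv:1606.07014.

[CFHR] F. Catanese, M. Franciosi, K. Hulek, M. Reid, *Embeddings of curves and surfaces*, Nagoya Math. J. 154 (1999), 185–220.

[DPV] A. Di Lorenzo, M. Pernice, A. Vistoli, *Stable cuspidal curves and the integral Chow ring of $\overline{\mathcal M}_{2,1}$*, arXiv:2108.03680.

[FG] M. Fedorchuk, M. Grimes, *VGIT presentation of the second flip of $\overline M_{2,1}$*, Michigan Math. J. 69 (2020), 487–514. Numbering and comparisons refer to arXiv:1805.08581.

[HL] D. Hyeon, Y. Lee, *A birational contraction of genus 2 tails in the moduli space of genus 4 curves I*, Int. Math. Res. Not. (2014).

[HM] J. Harris, I. Morrison, *Moduli of Curves*, Springer, 1998.

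[Ke] G. Kempf, *Instability in invariant theory*, Ann. of Math. 108 (1978), 299–316.

[MFK] D. Mumford, J. Fogarty, F. Kirwan, *Geometric Invariant Theory*, 3rd ed., Springer, 1994.

[MS] I. Morrison, D. Swinarski, *Gröbner techniques for low-degree Hilbert stability*, Exp. Math. 20 (2011); arXiv:0910.2047.

[Pe] M. Pernice, *The integral Chow ring of the stack of 1-pointed hyperelliptic curves*, arXiv:2005.01513.

[Po] A. Polishchuk, *Contracting the Weierstrass locus to a point*, arXiv:1611.04243.

[TV] L. Tasin, F. Viviani, *The Hassett–Keel program via $\Theta$-stability*, arXiv:2608.14099.
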